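\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\title{The smallest localizer via cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{SATZ}{Theorem}[section]
\newtheorem{LEMMA}[SATZ]{Lemma}
\newtheorem{DEF}[SATZ]{Definition}
\newtheorem{PROP}[SATZ]{Proposition}

\newtheoremstyle{bare}{}{}{\normalfont}{}{\bfseries}{}{0em}{\thmnumber{#2}#1. }
\theoremstyle{bare}
\newtheorem{PAR}[SATZ]{}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\RMap}{RMap}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Coc}{Coc}
\DeclareMathOperator{\el}{el}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Wloc}{\mathcal{W}_{loc}}
\newcommand{\WC}{\mathcal{W}_{\check{C}}}
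\newcommand{\intc}{{\textstyle\int^{\amalg}}}

\begin{document}

\maketitle

\section*{Abstract}

H\"ormann proved that the smallest localizer on the category of diagrams in a small site consists of the morphisms whose nerve is a \v{C}ech weak equivalence, and that diagrams therefore present (non-hypercomplete) $\infty$-stacks. A short proof of this theorem is given. Spans of diagrams with aspherical left leg are classified by a simplicial presheaf, and the axioms of a localizer show directly that this presheaf is a stack. Mapping a \v{C}ech weak equivalence into it produces an inverse. The argument needs neither derivators nor the small object argument, and one of the four axioms turns out to be superfluous. Cisinski's theorem on the smallest basic localizer is reproved as a special case.

\tableofcontents

\section{Introduction}

\begin{PAR}
Throughout, $\cS$ is a small category with finite limits, equipped with a Grothendieck pretopology. A {\bf diagram} $D=(I,F)$ consists of a small category $I$, its {\bf shape}, and a functor $F\colon I\to\cS$. We call $F(i)$ the {\bf value} of $i$. A morphism $(I,F)\to(J,G)$ consists of a functor $\alpha\colon I\to J$ and a natural transformation $F\to G\alpha$. This defines a category $\Cat(\cS)$. The {\bf nerve} of $D$ is the simplicial presheaf
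\[ N(D)_n=\coprod_{i_0\to\cdots\to i_n} h_{F(i_0)}, \]
where $h_U$ is the presheaf represented by $U$. H\"ormann \cite{Hor22} characterized by four axioms the morphisms which $N$ turns into equivalences of $\infty$-stacks. The purpose of this article is to give a short proof of his theorem.
\end{PAR}

\begin{PAR}\label{PARAXIOMS}
Let $D=(I,F)\to(K,U)$ be a morphism with underlying functor $\gamma$, and let $k\in K$. We write $D/k$ for the diagram whose shape is the comma category of pairs $(i,\gamma(i)\to k)$ and whose values are the $F(i)$. It maps to the one-object diagram $(\cdot,U(k))$. For a diagram $E$ over $(\cdot,U')$ and a morphism $V\to U'$, we write $E_V$ for the diagram obtained by applying $-\times_{U'}V$ to all values.

Following \cite{Hor17,Hor22}, a {\bf localizer} is a class $\cW$ of morphisms of $\Cat(\cS)$ with these properties:
\begin{enumerate}
\item[(L1)] $\cW$ contains the identities and satisfies 2-out-of-3. If $rs=\id$ and $sr\in\cW$, then $r\in\cW$ (and hence $s\in\cW$).
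\item[(L2)] If $e$ is a final object of $I$, then $(I,F)\to(\cdot,F(e))$ lies in $\cW$.
\item[(L3)] Let $w\colon D_1\to D_2$ be a morphism over $(K,U)$. Suppose that each $U(k)$ has a covering such that $(D_1/k)_V\to(D_2/k)_V$ lies in $\cW$ for every member $V\to U(k)$ of the covering. Then $w\in\cW$.
\item[(L4)] Let $\alpha\colon I\to J$ be a functor such that $(j\backslash I,\ast)\to(\cdot,\ast)$ lies in $\cW$ for all $j\in J$. Then $(I,T\alpha)\to(J,T)$ lies in $\cW$ for every $T\colon J\to\cS$.
\end{enumerate}
Here $\ast$ is the final object of $\cS$, and $j\backslash I$ is the category of pairs $(i,j\to\alpha(i))$. Let $\cW_\infty$ be the intersection of all localizers. Let $\cM$ be the category of simplicial presheaves on $\cS$, let $\Wloc$ be its class of \v{C}ech weak equivalences (cf.\ \ref{PARCECH}), and put
\[ \WC:=\{\,w \mid N(w)\in\Wloc\,\}. \]
\end{PAR}

\begin{SATZ}[cf.\ Theorems~\ref{THMMIN} and~\ref{THMEQUIV}]\label{THMMAIN}
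The class $\WC$ is a localizer, and it is contained in every class satisfying (L1)--(L3). In particular $\cW_\infty=\WC$. Moreover, the nerve is an equivalence of categories with weak equivalences
\[ (\Cat(\cS),\cW_\infty)\cong(\cM,\Wloc). \]
An inverse is given by the Grothendieck construction $\intc$ of a cofibrant replacement.
\end{SATZ}

This is \cite[Theorems 1.5 and 6.9]{Hor22}, with the addition that (L4) is not needed for minimality. For $\cS=\{\cdot\}$ it is Grothendieck's conjecture on the smallest basic localizer, proved by Cisinski \cite{Cis04}.

\begin{PAR}
In \cite{Hor22} the axioms for $\WC$ are obtained by constructing a fibered derivator of higher stacks and applying a descent theorem to it. Minimality is proved along the lines of \cite{Cis04}: trivial cofibrations are built from generators, and a localizer is shown to be compatible with the generators, with push-outs and with transfinite compositions. This is done first for a model structure on simplicial objects in the coproduct completion of $\cS$, constructed in \cite{Hor21}, and then for the \v{C}ech localization.

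We do not decompose weak equivalences at all. A \v{C}ech weak equivalence is by definition a morphism which every stack sees as invertible, so it is enough to find a stack that remembers $\cW$. Its sections over $X$ are spans
\[ \el(X)\xleftarrow{\ p\ }A\xrightarrow{\ q\ }D, \]
where $\el(X)$ is the diagram of elements of $X$, the diagram $D$ is fixed, and $p$ satisfies the hypothesis of Quillen's Theorem~A with respect to $\cW$. One explicit construction (Lemma~\ref{LEMMAEXT}) gives both the Kan condition and descent. Extending the identity span along a \v{C}ech weak equivalence then yields the retraction to which (L1) applies. The verification of the axioms for $\WC$ is direct, and is independent of this argument.
\end{PAR}

\begin{PAR}
Several ideas are borrowed. Spans whose left leg is a weak equivalence are Jardine's cocycles \cite{Jar09}. Spaces whose $n$-simplices are objects lying over an $n$-simplex are a familiar way of classifying concordance classes, see for instance \cite{MW07}. Rigidifying fibers of bounded size in order to obtain a representable functor is the method of the universes of Hofmann--Streicher \cite{HS97} and Voevodsky \cite{KL21}. The bisimplicial arguments follow Quillen's proof of Theorem~A \cite{Qui73}. Lemmas~\ref{LEMMABASIC} and~\ref{LEMMAEPS} adapt elementary arguments of Grothendieck \cite{Mal05} and have counterparts in \cite{Hor17,Hor22}. To our knowledge, the use of a stack of cocycles to prove minimality is new, even for $\cS=\{\cdot\}$.

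No result of \cite{Cis04,Hor17,Hor21,Hor22} is used. We assume the basic homotopy theory of simplicial sets and of the projective model structure. The only further input is the left exactness of sheafification (Theorem~\ref{THMLEX}), which \cite{Hor22} also takes as known. It serves to verify (L3) and (L4) for $\WC$, and plays no role in the proof of minimality.
\end{PAR}

\section{Diagrams and simplicial presheaves}

\begin{PAR}\label{PARCECH}
We equip $\cM$ with the projective model structure, whose weak equivalences and fibrations are defined object-wise. Write $\Map$ for its simplicial mapping spaces and $\RMap$ for the derived ones. A covering $\{U_i\to U\}$ has a {\bf \v{C}ech cover} $\check{C}\to h_U$, with
\[ \check{C}_n=\coprod_{i_0,\dots,i_n}h_{U_{i_0}\times_U\cdots\times_U U_{i_n}}. \]
A presheaf of Kan complexes $Z$ is a {\bf stack} if $\RMap(-,Z)$ maps all \v{C}ech covers to weak equivalences. A morphism $f$ is a {\bf \v{C}ech weak equivalence} if $\RMap(f,Z)$ is a weak equivalence for every stack $Z$.

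The class $\Wloc$ contains the object-wise weak equivalences, satisfies 2-out-of-3, and is closed under retracts. Since $\RMap(-,Z)$ turns homotopy colimits into homotopy limits, it is also closed under homotopy colimits \cite{Hir03}. In particular:
\begin{enumerate}
\item[(C1)] $\Wloc$ is closed under coproducts. A morphism of simplicial objects in $\cM$ which lies in $\Wloc$ in each degree induces a morphism in $\Wloc$ on diagonals. The same holds for object-wise weak equivalences.
\end{enumerate}
\end{PAR}

\begin{SATZ}[{\cite[Proposition 6.2.2.7]{Lur09}}]\label{THMLEX}
The localization of $\cM$ at $\Wloc$ preserves finite homotopy limits.\footnote{Lurie inverts all covering sieves of the topology generated by the pretopology. This is the same localization, cf.\ \cite[Appendix A]{DHI04}. Indeed, a \v{C}ech cover is object-wise equivalent to the inclusion $R\subset h_U$ of the sieve generated by the covering. If $R\subset R'\subset h_U$, then $R\to R'$ is the homotopy colimit of the inclusions $R\times_{h_U}h_V\subset h_V$ for $V\to U$ in $R'$, and these sieves are again generated by coverings.}
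\end{SATZ}

Fiber products over a presheaf of sets are object-wise homotopy fiber products. Hence the theorem implies the following, which is all we shall use:
\begin{enumerate}
\item[(C2)] Let $G$ be a presheaf of sets, $X\to Y$ a \v{C}ech weak equivalence over $G$, and $T\to G$ any morphism in $\cM$. Then $X\times_GT\to Y\times_GT$ is a \v{C}ech weak equivalence.
\end{enumerate}

\begin{PAR}
A {\bf 2-morphism} $(\alpha,f)\Rightarrow(\beta,g)$ between morphisms $(I,F)\to(J,G)$ is a natural transformation $\mu\colon\alpha\to\beta$ with $G(\mu)f=g$. Equivalently, it is a morphism $(I,F)\times[1]\to(J,G)$ with the given ends. Here, for a small category $P$, the diagram $(I,F)\times P$ has shape $I\times P$ and values $F(i)$. A morphism $r$ is a {\bf deformation retraction} if it has a section $s$ such that $sr$ is joined to the identity by a zigzag of 2-morphisms. The morphism in (L2) is an example.

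The simplicial set $N(D)(S)$ is the nerve of the category $S\backslash D$ of pairs $(i,S\to F(i))$. We have
\[ N(D\times P)=N(D)\times N(P),\qquad N(E_V)=N(E)\times_{h_U}h_V \]
for $E$ over $(\cdot,U)$ and $V\to U$.

For a sieve $R\subset h_U$, let $\underline{R}$ be the diagram whose shape is the corresponding full subcategory of $\cS/U$, the value of $W\to U$ being $W$. For $R=h_U$ we write $\underline{U}$.
\end{PAR}

\begin{LEMMA}\label{LEMMANERVE}
\begin{enumerate}
\item $N$ maps deformation retractions to object-wise weak equivalences.
\item $N$ maps the inclusion of a full subdiagram to a cofibration. In particular, nerves are cofibrant.
\item If $R$ is the sieve generated by a covering of $U$, then the morphism $N(\underline{R})\to N(\underline{U})$ is object-wise equivalent to the \v{C}ech cover.
\end{enumerate}
\end{LEMMA}
\begin{proof}
1. The nerve of a 2-morphism is a simplicial homotopy.

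2. In order of dimension, attach $h_{F(i_0)}\times\Delta^n$ along $h_{F(i_0)}\times\partial\Delta^n$ for each non-degenerate chain $i_0\to\cdots\to i_n$ not contained in the subdiagram.

3. Both $\check{C}$ and $N(\underline{R})$ map to $R$. Over $u\in R(S)$, the fiber of the first is the nerve of a non-empty groupoid with exactly one arrow between any two objects. The fiber of the second is the nerve of a category with the initial object $(u,\id_S)$. So both maps are object-wise weak equivalences, and so is $N(\underline{U})\to h_U$.
\end{proof}

\section{The \v{C}ech localizer}

\begin{PROP}\label{PROPLOCALIZER}
The class $\WC$ is a localizer.
\end{PROP}
\begin{proof}
(L1) holds because $\Wloc$ satisfies 2-out-of-3 and is closed under retracts. (L2) follows from Lemma~\ref{LEMMANERVE}, 1.

(L3) Fix $k\in K$ and write $f\colon X\to Y$ for $N(D_1/k)\to N(D_2/k)$, a morphism over $G:=h_{U(k)}$. Let $\check{C}\to G$ be the \v{C}ech cover of the given covering $\{V_i\to U(k)\}$. By assumption each $f\times_Gh_{V_i}$ lies in $\Wloc$. The morphism $f\times_G\check{C}_n$ is a coproduct of base changes of these. Hence $f\times_G\check{C}\in\Wloc$ by (C2) and (C1). By (C2) again, $X\times_G\check{C}\to X$ and $Y\times_G\check{C}\to Y$ lie in $\Wloc$. Thus $f\in\Wloc$.

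For $D=(I,F)$ over $(K,U)$, with underlying functor $\gamma$, consider the simplicial object of $\cM$
\[ B(D)_m:=\coprod_{k_0\to\cdots\to k_m}N(D/k_0) \]
with its augmentation to $N(D)$. In degree $n$ of the other simplicial direction, the augmentation is the projection
\[ \coprod_{i_0\to\cdots\to i_n}h_{F(i_0)}\times N(\gamma(i_n)\backslash K)\longrightarrow\coprod_{i_0\to\cdots\to i_n}h_{F(i_0)}. \]
This is an object-wise weak equivalence, because $\gamma(i_n)\backslash K$ has an initial object. So the diagonal of $B(D)$ is naturally equivalent to $N(D)$. By the first paragraph $B(D_1)_m\to B(D_2)_m$ lies in $\Wloc$ for all $m$, and (C1) gives $N(w)\in\Wloc$.

(L4) Consider the simplicial object
\[ B'(\alpha)_m:=\coprod_{j_0\to\cdots\to j_m}h_{T(j_0)}\times N(j_m\backslash I) \]
with its augmentation to $N(I,T\alpha)$. In degree $n$ of the other direction, the augmentation is the coproduct over all $i_0\to\cdots\to i_n$ of the morphisms
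\[ N\bigl((J,T)/\alpha(i_0)\bigr)\to h_{T\alpha(i_0)}. \]
These are object-wise weak equivalences by Lemma~\ref{LEMMANERVE}, 1. So it suffices to show that $B'(\alpha)\to B'(\id_J)$ lies in $\Wloc$ in each degree $m$. By assumption, the morphism of constant presheaves $N(j\backslash I)\to N(j\backslash J)$ lies in $\Wloc$, both sides being equivalent to the point. Now apply (C2) with $G=h_\ast$, and (C1).\footnote{The variant of (L4) in \cite[Definition 3.6]{Hor22}, for a fibration $\alpha$ and its fibers $I_j$, follows as well, since $I_j\to j\backslash I$ then has a right adjoint.}
\end{proof}

\section{Aspherical morphisms}

In this section and the next, $\cW$ is a fixed class satisfying (L1)--(L3). We collect the few explicit morphisms which have to be recognized as elements of $\cW$.

\begin{DEF}
A morphism $p\colon A\to(J,G)$ is {\bf aspherical} if $A/j\to(\cdot,G(j))$ lies in $\cW$ for all $j\in J$.
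\end{DEF}

\begin{LEMMA}\label{LEMMABASIC}
\begin{enumerate}
\item Aspherical morphisms lie in $\cW$. They include the identities and are closed under composition.
\item The two inclusions $D\to D\times[1]$ lie in $\cW$, and so does every deformation retraction.
\end{enumerate}
\end{LEMMA}
\begin{proof}
1. Identities are aspherical by (L2). So if $p\colon A\to B$ is aspherical, all $A/j\to B/j$ lie in $\cW$, and $p\in\cW$ by (L3) for the trivial coverings. Let $B\to B'$ be a second aspherical morphism and $t$ an object of $B'$. Then $A/t\to B/t$ is aspherical, because its comma diagrams are of the form $A/j$. Hence it lies in $\cW$, and so does its composite with the projection of $B/t$ to the value of $t$.

2. The projection $D\times[1]\to D$ is aspherical by (L2), so its two sections lie in $\cW$. By 2-out-of-3, if one end of a 2-morphism lies in $\cW$ then so does the other. For a deformation retraction $r$ we get $sr\in\cW$, and (L1) gives $r\in\cW$.
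\end{proof}

\begin{PAR}
For $X\in\cM$, the {\bf diagram of elements} $\el(X)$ has as its shape the category of elements of $X$, viewed as a presheaf on $\cS\times\Delta$. Its objects are the pairs $(V,x)$ with $x\in X(V)_n$ for some $n$, and the value of $(V,x)$ is $V$. The slice of $\el(X)$ over $(V,x)$ is $\el(h_V\times\Delta^n)$.

An element of $N(D)$ consists of a chain $i_0\to\cdots\to i_n$ and a morphism $V\to F(i_0)$. Sending it to $i_n$, with the composite $V\to F(i_n)$ on values, defines a natural morphism
\[ \varepsilon_D\colon\el(N(D))\to D. \]
\end{PAR}

\begin{LEMMA}\label{LEMMAEPS}
The morphism $\varepsilon_D$ lies in $\cW$ for every diagram $D$.
\end{LEMMA}
\begin{proof}
We show that it is aspherical. Since $\el(N(D))/i=\el(N(D/i))$, it suffices to see that $\el(N(D))\to(\cdot,F(e))$ is a deformation retraction whenever the shape of $D$ has a final object $e$. The vertex $e$ gives the section $(F(e),e)$. Let $x^+$ be obtained from the element $x$ by appending $e$ to its chain. The natural arrows
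\[ (V,x)\to(V,x^+)\leftarrow(V,e)\to(F(e),e) \]
form the required zigzag of 2-morphisms.
\end{proof}

\begin{PAR}\label{PARE}
A morphism $X\to h_U$ induces a morphism $\el(X)\to\underline{U}$, whose comma diagram over $V\to U$ is $\el(X\times_{h_U}h_V)$. We say that $X$ is {\bf aspherical over $U$} if $\el(X)\to\underline{U}$ is aspherical.

For $n\ge0$ let $P_n$ be the poset of non-empty subsets of $[n]$, and let $\partial P_n:=P_n\setminus\{[n]\}$. The pair $N(\partial P_n)\subset N(P_n)$ is the barycentric subdivision of $\partial\Delta^n\subset\Delta^n$. Given a sieve $R\subset h_U$, let $E(R,n)$ be the full subdiagram of $\underline{U}\times P_n$ on the pairs $(W,\sigma)$ with $W\in R$ or $\sigma\ne[n]$. Each of these two conditions passes from the last term of a chain to all its terms. Therefore
\begin{equation}\label{eqbox}
N(E(R,n))=\bigl(N(\underline{R})\times N(P_n)\bigr)\cup\bigl(N(\underline{U})\times N(\partial P_n)\bigr).
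\end{equation}
\end{PAR}

\begin{LEMMA}\label{LEMMAASPH}
The following are aspherical over $U$:
\begin{enumerate}
\item $h_U\times\Lambda^n_k$, for every horn $\Lambda^n_k\subset\Delta^n$;
\item $N(E(R,n))$, for every $n\ge0$ and every sieve $R$ generated by a covering $\{U_i\to U\}$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
1. We must show that $\el(h_V\times\Lambda^n_k)\to(\cdot,V)$ lies in $\cW$. An element consists of a morphism $W\to V$ and a monotone map $x\colon[m]\to[n]$ with $\operatorname{im}(x)\cup\{k\}\ne[n]$. Let $x^+$ be obtained by inserting one new vertex, with image $k$, directly after the vertices with image $\le k$. This is functorial in $x$, and $x^+$ lies in the horn. The natural arrows
\[ (W,x)\to(W,x^+)\leftarrow(W,k)\to(V,k) \]
show that we have a deformation retraction.

2. Put $E:=E(R,n)$. By Lemma~\ref{LEMMAEPS} we must show that $t\colon E_V\to(\cdot,V)$ lies in $\cW$ for every $V\to U$. By (L3), applied over $(\cdot,V)$ to the covering $\{V\times_UU_i\to V\}$, we may assume that $V\in R$.

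The value of $(W,\sigma)$ in $E_V$ is $W\times_UV$. The object $(V,[n])$ and the diagonal $V\to V\times_UV$ define a section $s$ of $t$. Since $W\times_UV\in R$ for all $W$, there is an endomorphism $\varphi$ of $E_V$ which sends $(W,\sigma)$ to $(W\times_UV,\sigma)$ and is given on values by $(w,v)\mapsto(w,v,v)$. The projections
\[ (W,\sigma)\leftarrow(W\times_UV,\sigma)\to(V,[n]) \]
are 2-morphisms $\id\Leftarrow\varphi\Rightarrow st$. Thus $t$ is a deformation retraction.
\end{proof}

\section{The stack of cocycles}

Fix a diagram $D$, and an infinite cardinal $\kappa$ such that $\cS$ has at most $\kappa$ arrows.

\begin{DEF}
A {\bf cocycle} on $X\in\cM$ with coefficients in $D$ is a span of diagrams
\[ \el(X)\xleftarrow{\ p\ }A\xrightarrow{\ q\ }D \]
with $p$ aspherical, together with a {\bf label} in $\kappa$ for each arrow of $A$, such that distinct arrows with the same image under $p$ have distinct labels. Two cocycles are identified if there is an isomorphism between them which respects $p$, $q$ and the labels. We write $\Coc(X,D)$ for the set of cocycles.
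\end{DEF}

The labels are only a bookkeeping device. They identify the arrows of $A$ with a set of pairs (arrow of $\el(X)$, element of $\kappa$), so that cocycles form a set and have no automorphisms.

A cocycle can be pulled back along $f\colon X'\to X$. Take the fiber product $A'$ of the shapes of $A$ and $\el(X')$ over that of $\el(X)$, with the values and labels of $A$. Since $\el(f)$ preserves values and induces isomorphisms on slices, we have $A'/x'\cong A/f(x')$. So $A'\to\el(X')$ is aspherical, and $\Coc(-,D)$ is a contravariant functor on $\cM$. The goal of this section is:

\begin{SATZ}\label{THMSTACK}
The functor $\Coc(-,D)$ is represented by a stack $Z_D$.
\end{SATZ}

\begin{LEMMA}\label{LEMMAREP}
The simplicial presheaf $Z_D(V)_n:=\Coc(h_V\times\Delta^n,D)$ represents $\Coc(-,D)$.
\end{LEMMA}
\begin{proof}
A morphism $X\to Z_D$ is a family of cocycles $c_x$, one over each slice $\el(X)/x$, compatible with pull-back along all arrows of $\el(X)$. We have to glue them.

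A labelled span over $\el(X)$ is specified by data attached to the chains $x_0\to\cdots\to x_m$ with $m\le2$: the labels that occur, sources, targets and composites, the values in $\cS$, and the effect of $p$ and $q$. The axioms are equations attached to chains with $m\le3$. A chain has a tautological lift to $\el(X)/x_m$, and each of its lifts to a slice $\el(X)/x$ is the image of the tautological one under an arrow $x_m\to x$. By compatibility, the $c_x$ attach the same data to all lifts of a chain. So there is a unique labelled span $(A,p,q)$ over $\el(X)$ which pulls back to all the $c_x$. The diagram $A/x$ is the comma diagram of $c_x$ over the final object of $\el(X)/x$. Hence $p$ is aspherical.
\end{proof}

\begin{LEMMA}\label{LEMMAEXT}
Let $X\subset Y$ be simplicial presheaves over $h_U$. Assume that $X$ is aspherical over $U$ and that $\el(Y)$ has at most $\kappa$ arrows. Then every cocycle on $X$ extends to $Y$.
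\end{LEMMA}
\begin{proof}
Let $(A,p,q)$ be the cocycle, and let $\pi\colon\el(Y)\to\underline{U}$ be the projection. Call an element of $Y$ {\em old} if it belongs to $X$, and {\em new} otherwise. There are no arrows from new elements to old ones.

Let $C$ be the comma category of triples $(a,y,u)$, where $a\in A$, $y\in\el(Y)$, and $u\colon\pi p(a)\to\pi(y)$ is an arrow of $\cS/U$. We make $C$ a diagram by giving $(a,y,u)$ the value of $a$. The two projections define morphisms
\[ r\colon C\to A,\qquad p'\colon C\to\el(Y). \]
On values, $r$ is the identity, and $p'$ is given by $p$ followed by $u$. The functor $a\mapsto(a,p(a),\id)$ embeds $A$ in $C$, not necessarily fully. On $A$, the morphism $r$ is the identity and $p'$ is $p$.

Define a subdiagram $A'\subset C$ as follows. Its objects are those of $A$ and all triples with $y$ new. Its arrows are those of $A$ and all arrows between objects of $A'$ whose target has $y$ new. These are closed under composition, and the part of $A'$ over $\el(X)$ is exactly $A$. The diagram $A$, and hence $C$, has at most $\kappa$ arrows. So the labels of $A$ extend to $A'$. The span $(A',p',qr)$ is the desired extension, provided that $p'\colon A'\to\el(Y)$ is aspherical.

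If $y$ is old, then $A'/y=A/y$ and there is nothing to prove. Let $y$ be new, with value $V$. Consider the morphisms over $(\cdot,V)$
\begin{align*}
\rho\colon A'/y&\to A/\pi(y), & \bigl((a,y',u),\ \beta\colon y'\to y\bigr)&\mapsto(a,\pi(\beta)u),\\
s\colon A/\pi(y)&\to A'/y, & (a,v)&\mapsto\bigl((a,y,v),\ \id_y\bigr).
\end{align*}
We have $\rho s=\id$. The arrows $(\id_a,\beta)$ belong to $A'$ because $y$ is new, and they form a 2-morphism $\id\Rightarrow s\rho$. So $\rho$ is a deformation retraction. Finally, $\pi p\colon A\to\el(X)\to\underline{U}$ is a composite of aspherical morphisms, so $A/\pi(y)\to(\cdot,V)$ lies in $\cW$. Hence so does $A'/y\to(\cdot,V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMSTACK}]
By Lemma~\ref{LEMMAEXT} and Lemma~\ref{LEMMAASPH}, 1., morphisms to $Z_D$ extend along $h_U\times\Lambda^n_k\subset h_U\times\Delta^n$. So $Z_D$ is a presheaf of Kan complexes.

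Let $R$ be the sieve generated by a covering of $U$. By Lemma~\ref{LEMMANERVE}, 2.\ and 3., the map
\[ \Map(N(\underline{U}),Z_D)\to\Map(N(\underline{R}),Z_D) \]
is a Kan fibration, and we have to show that it is a weak equivalence. By Lemma~\ref{LEMMAEXT} and Lemma~\ref{LEMMAASPH}, 2., morphisms to $Z_D$ extend along $N(E(R,n))\subset N(\underline{U})\times N(P_n)$. In view of \eqref{eqbox}, this says that the fibration has the right lifting property with respect to $N(\partial P_n)\subset N(P_n)$ for all $n\ge0$. So each fiber is a non-empty Kan complex in which every map from a sphere extends to the disk. All fibers are therefore contractible.
\end{proof}

\section{The smallest localizer}

\begin{SATZ}\label{THMMIN}
Every class $\cW$ satisfying (L1)--(L3) contains $\WC$. Consequently $\cW_\infty=\WC$.
\end{SATZ}
\begin{proof}
Let $w\colon D\to D'$ lie in $\WC$, with underlying functor $\alpha\colon I\to J$. Its mapping cylinder is the diagram containing $D$ and $D'$ as disjoint full subdiagrams, with $\Hom(i,j):=\Hom_J(\alpha(i),j)$ and no arrows from $J$ to $I$. The morphism $w$ factors as the inclusion of $D$ followed by a deformation retraction onto $D'$, and the latter lies in both $\cW$ and $\WC$. So we may assume that $w$ is the inclusion of a full subdiagram.

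Put $X:=N(D)$ and $Y:=N(D')$, and let $\iota\colon\el(X)\to\el(Y)$ be the inclusion. By Lemma~\ref{LEMMAEPS} it suffices to show that $\iota\in\cW$. By Lemma~\ref{LEMMANERVE}, 2., the \v{C}ech weak equivalence $X\to Y$ is a cofibration between cofibrant objects. Hence $\Map(Y,Z)\to\Map(X,Z)$ is a trivial Kan fibration for every stack $Z$. By Theorem~\ref{THMSTACK}, for any coefficients, every cocycle on $X$ extends to $Y$, and any two extensions are the ends of a cocycle on $Y\times\Delta^1$.

{\bf Step 1: Existence of extensions.} Take coefficients in $\el(X)$, and extend the cocycle $(\el(X),\id,\id)$ with all labels $0$. We obtain morphisms
\[ \el(Y)\xleftarrow{\ p\ }A\xrightarrow{\ r\ }\el(X),\qquad s\colon\el(X)\to A, \]
where $s$ is the inclusion of the part over $X$. They satisfy
\[ p\in\cW,\qquad ps=\iota,\qquad rs=\id. \]

{\bf Step 2: Uniqueness of extensions.} Take coefficients in $\el(Y)$. The cocycle $(A,p,\iota r)$ and the cocycle $(\el(Y),\id,\id)$ with all labels $0$ have the same restriction to $X$. So they are the ends of a cocycle $(\widetilde{A},\widetilde{p},\widetilde{q})$ on $Y\times\Delta^1=N(D'\times[1])$.

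The two inclusions $\el(Y)\to\el(Y\times\Delta^1)$ lie in $\cW$, by Lemma~\ref{LEMMAEPS} and Lemma~\ref{LEMMABASIC}, 2. So do the left legs of the three cocycles. By 2-out-of-3, both inclusions
\[ A\to\widetilde{A}\leftarrow\el(Y) \]
lie in $\cW$. The morphism $\widetilde{q}$ restricts to the identity on $\el(Y)$, so $\widetilde{q}\in\cW$. It restricts to $\iota r$ on $A$, so $\iota r\in\cW$.

Since $\iota r=p\circ sr$, we get $sr\in\cW$. By (L1) we have $s\in\cW$, and thus $\iota=ps\in\cW$. The last assertion now follows from Proposition~\ref{PROPLOCALIZER}.
\end{proof}

\begin{PAR}
It remains to compare the two homotopy theories. Suppose that every $X_n$ is a coproduct of representables. This holds for cofibrant $X$, because idempotents split in $\cS$. The {\bf Grothendieck construction} $\intc X$ is the following diagram. Its objects are the pairs $(n,c)$ with $c$ a representable summand of $X_n$, and the value of $(n,c)$ is the object representing $c$. An arrow $(n,c)\to(m,c')$ is a map $[m]\to[n]$ in $\Delta$ whose action on $X$ carries $c$ into $c'$.

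Let $Q$ be a cofibrant replacement functor on $\cM$. We write $\simeq$ for a zigzag of natural transformations whose components are weak equivalences.
\end{PAR}

\begin{LEMMA}\label{LEMMABACK}
We have $N(\el(X))\simeq X$, and $N(\intc X)\simeq X$ whenever $\intc X$ is defined. Both zigzags consist of object-wise weak equivalences.
\end{LEMMA}
\begin{proof}
Write $\Delta/K$ for the category of simplices of a simplicial set $K$. We have $S\backslash\intc X=(\Delta/X(S))^{\op}$. The functor
\[ S\backslash\el(X)\to\Delta/X(S),\qquad\bigl((V,x),\,u\colon S\to V\bigr)\mapsto u^*x, \]
is natural in $S$ and $X$. It has the left adjoint $x\mapsto((S,x),\id)$, so it induces a weak equivalence on nerves. We are reduced to the classical fact that $N(\Delta/K)\simeq K\simeq N((\Delta/K)^{\op})$, naturally in $K$.

To see this, consider the bisimplicial set whose $(m,l)$-simplices are the chains
\[ \Delta^l\to\Delta^{n_0}\to\cdots\to\Delta^{n_m}\to K. \]
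For fixed $m$ it maps to the set $N(\Delta/K)_m$, with contractible fibers $\Delta^{n_0}$. For fixed $l$ it maps to the set $K_l$, and the fiber over $y$ is the nerve of $y\backslash(\Delta/K)$, which is contractible. So its diagonal maps to both $N(\Delta/K)$ and $K$ by weak equivalences. Reversing the simplicial direction $m$ gives the zigzag for the opposite category.
\end{proof}

\begin{SATZ}\label{THMEQUIV}
The functors $\el$ and $\intc$ map \v{C}ech weak equivalences into every localizer. The functors
\[ N\colon(\Cat(\cS),\cW_\infty)\to(\cM,\Wloc),\qquad\intc Q\colon(\cM,\Wloc)\to(\Cat(\cS),\cW_\infty) \]
preserve weak equivalences and satisfy $N\intc Q\simeq\id$ and $\intc QN\simeq\id$. They are thus mutually inverse equivalences of categories with weak equivalences. The same holds with $\el$ in place of $\intc Q$.
\end{SATZ}
\begin{proof}
By Lemma~\ref{LEMMABACK}, both $\el$ and $\intc$ map $\Wloc$ into $\WC$. By Theorem~\ref{THMMIN} this class is $\cW_\infty$, so all the functors preserve weak equivalences. Lemma~\ref{LEMMABACK} also gives $N\el\simeq\id$ and $N\intc Q\simeq Q\simeq\id$. Lemma~\ref{LEMMAEPS}, applied to $\cW_\infty$, gives $\el N\simeq\id$. Finally,
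\[ \intc QN\ \simeq\ (\el N)\,\intc QN\ =\ \el\,(N\intc Q)\,N\ \simeq\ \el N\ \simeq\ \id. \qedhere \]
\end{proof}

\end{document}
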